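\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pe}{Pe}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal conservation laws without an entropy condition]{Nonlocal conservation laws.\\ Uniqueness without an entropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlocal pair-interaction model of Du, Huang, and LeFloch was designed so that the entropy inequalities would follow from the equation itself. For weak solutions, this was known when the interaction operator is bounded. For the upwind and Lax--Friedrichs fluxes we determine exactly when it is true, within a class of kernels containing all nonincreasing kernels and all power laws. Bounded weak solutions are unique, and satisfy all entropy inequalities, if and only if a {\em P\'eclet number} of the kernel remains bounded at small scales. This holds for every kernel $h^{-\alpha}$ with $\alpha<1$, with no restriction on the size of the data or on the convexity of the flux. When it fails, even a constant initial state generates infinitely many weak solutions. The same method shows that bounded weak solutions of the fractal Burgers equation are unique at the critical exponent. The main tool is an $L\log L$ estimate for nonsymmetric jump equations with merely measurable coefficients.
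\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective of this paper}

Bounded weak solutions of a scalar conservation law
\begin{equation}\label{eq:local}
u_t+f(u)_x=0
\end{equation}
are not determined by their initial data, and the equation has to be supplemented with entropy inequalities \cite{Kruzkov}. Du, Huang, and LeFloch \cite{DHL} proposed to replace \eqref{eq:local} by the {\bf nonlocal pair-interaction model}
\begin{equation}\label{eq:model}
\begin{aligned}
u_t+\int_0^\delta\frac{g(u,\tau_hu)-g(\tau_{-h}u,u)}{h}\,\omega(h)\,dh&=0, &&(x,t)\in\R\times(0,T),\\
u(x,0)&=u_0(x), &&x\in\R.
\end{aligned}
\end{equation}
Here $\tau_hu(x,t)=u(x+h,t)$, the kernel $\omega$ is a probability density on $(0,\delta)$, and $g$ is a monotone two-point flux with $g(u,u)=f(u)$. A central motivation in \cite{DHL} is that upwinding is built into \eqref{eq:model}, so that the entropy condition should hold automatically. The uniqueness theory of \cite{DHL}, however, takes the entropy inequalities as a hypothesis. Our objective is to decide whether they can be dispensed with.

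The answer depends on the kernel through the ratio
\begin{equation}\label{eq:Pe}
\Pe(r):=\frac{\int_0^r\omega(h)\,dh}{r\int_r^\delta\omega(h)\,h^{-1}\,dh},
\end{equation}
defined for small $r>0$. An observer at scale $r$ sees the interactions of range less than $r$ as transport, with a speed proportional to the numerator. The longer interactions act as a relaxation, at a rate proportional to the integral in the denominator. We therefore call $\Pe(r)$ the {\em P\'eclet number} of the kernel. For the upwind and Lax--Friedrichs fluxes and any non-affine $f$, we prove in Theorem~\ref{thm:main} that
\[
\text{\em bounded weak solutions are unique}\quad\Longleftrightarrow\quad \limsup_{r\to0}\Pe(r)<+\infty.
\]
If $\omega$ is a multiple of $h^{-\alpha}$ with $0\le\alpha<1$, then $\Pe(r)\to\alpha/(1-\alpha)$, and no entropy condition is needed. If $\omega$ is a multiple of $h^{-1}(\log h)^{-2}$ near the origin, then $\Pe(r)\sim|\log r|$, and weak solutions need not even obey the maximum principle.

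\subsection{Background on weak solutions of nonlocal models}

The closest earlier result is due to Fjordholm and Ruf \cite{FR}, who proved that weak solutions of \eqref{eq:model} are entropy solutions if
\begin{equation}\label{eq:FR}
\int_0^\delta\omega(h)\,h^{-1}\,dh<+\infty.
\end{equation}
Their theorem allows any monotone Lipschitz flux. Under \eqref{eq:FR} the model is an ordinary differential equation in $L^\infty(\R)$, and the chain rule applies pointwise. This condition excludes every nonincreasing kernel, and in particular the constant one. Singular power-law kernels also arise in the hydrodynamic limits of asymmetric particle systems with long jumps; see Sethuraman and Shahar \cite{SS}, where the limits are obtained as weak solutions.

For nonlinear diffusion equations driven by a {\em symmetric} L\'evy operator, distributional solutions are unique by the work of del Teso, Endal, and Jakobsen \cite{dTEJ}, which extends the resolvent argument of Brezis and Crandall \cite{BC}. In \eqref{eq:model}, the antisymmetric part of the operator carries the convection. For the upwind flux and $\omega\sim h^{-\alpha}$, $0<\alpha<1$, it has the same order as the symmetric part, and the ratio of the two symbols tends to $\tan(\pi\alpha/2)$ at high frequency. Thus it is in general not a small perturbation.

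The same question has been studied for the fractal conservation law
\begin{equation}\label{eq:fractal-general}
u_t+f(u)_x+(-\partial_x^2)^{\beta/2}u=0,
\end{equation}
whose entropy solutions were introduced by Alibaud \cite{Alibaud}. For $\beta>1$, bounded solutions are smooth and unique, by Droniou, Gallou\"et, and Vovelle \cite{DGV}. For $\beta<1$, Alibaud and Andreianov \cite{AA} proved that weak solutions are not unique. At the critical exponent $\beta=1$ there is a regularity theory for smooth data, for solutions with energy inequalities, and for viscosity solutions of the integrated equation; see Kiselev, Nazarov, and Shterenberg \cite{KNS}, Chan and Czubak \cite{CC}, and Silvestre \cite{Silvestre}. These results do not apply to a solution which is merely bounded. To our knowledge, the uniqueness of such solutions has remained open. We establish it in Theorem~\ref{thm:fractal}.

\subsection{The relation with equations in nondivergence form}

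A suitable nonlocal primitive of the difference of two solutions satisfies, almost everywhere, a linear equation in nondivergence form with a measurable coefficient. To prove that it vanishes, one has to show that the nonnegative solutions of the dual equation do not concentrate on sets of small measure. For second-order equations, this follows from the Aleksandrov--Bakelman--Pucci--Krylov estimate; see Krylov \cite{Krylov} and Fabes and Stroock \cite{FS}. Guillen and Schwab \cite{GS} obtained an analogue for a particular class of symmetric nonlocal elliptic operators. We need an estimate for time-dependent operators which may be one-sided and need not have a definite order.

This is provided by Theorem~\ref{thm:LlogL}. We regularize the dual solution and its flux by an auxiliary semigroup. Their ratio is bounded, and as a consequence its weighted quadratic oscillations are summable over all scales. The equation then transfers this bound to the entropy of the solution. The idea of deducing absolute continuity from the small oscillation of such a ratio was suggested to us by Fefferman, Kenig, and Pipher \cite{FKP} and by De Philippis and Rindler \cite{DPR}. Differentiating convex functionals along a semigroup is the method of Bakry and \'Emery \cite{BGL}. The control of an antisymmetric form by short cycles is familiar from nonreversible Markov chains; see Mathieu \cite{Mathieu}. Our construction of non-entropic solutions follows the Baire category method as presented by De Lellis and Sz\'ekelyhidi \cite{DLS}.

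\subsection{Summary of this paper}

Section~\ref{sec:model} contains the assumptions and the main statements. The $L\log L$ estimate is proved in Section~\ref{sec:estimate}, uniqueness in Section~\ref{sec:unique}, and non-uniqueness in Section~\ref{sec:nonunique}.

Our class of fluxes contains a model for every $f$, but it does not contain every monotone $g$. In particular, the Godunov and Engquist--Osher fluxes are covered when $f$ is monotone on the interval of states, where $f'$ is allowed to vanish. We do not settle the case of these two fluxes when $f'$ changes sign.

\section{The nonlocal pair-interaction model and its weak solutions}\label{sec:model}

\subsection{Interaction kernel and flux}

We fix $0<\delta<+\infty$, extend $\omega$ by zero outside $(0,\delta)$, and assume that
\begin{equation}\label{eq:kernel}
\omega\ge0,\qquad\int_0^\delta\omega\,dh=1,\qquad h^{-p}\omega(h)\ \text{ is nonincreasing on $(0,+\infty)$ for some }p\ge0.
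\end{equation}
The last condition is used only in the proof of uniqueness. We set $\mu(h):=\omega(h)/h$ and
\[
D\phi:=\int_0^\delta(\phi-\tau_{-h}\phi)\,\mu(h)\,dh,\qquad D^*\phi:=\int_0^\delta(\phi-\tau_{h}\phi)\,\mu(h)\,dh.
\]

Let $I\subset\R$ be a closed interval of states, possibly unbounded, and let $f:I\to\R$ be locally Lipschitz continuous. We consider the fluxes
\begin{equation}\label{eq:flux}
g(u,v)=\theta f(u)+(1-\theta)f(v)+\lambda(u-v),\qquad\theta,\lambda\in\R,
\end{equation}
which are monotone on $I\times I$. In other words, $g(u,v)=A(u)-B(v)$, where
\begin{equation}\label{eq:monotone}
A(u):=\theta f(u)+\lambda u\quad\text{and}\quad B(u):=(\theta-1)f(u)+\lambda u\quad\text{are nondecreasing on }I.
\end{equation}
The Lax--Friedrichs flux corresponds to $\theta=1/2$ and $2\lambda\ge\|f'\|_{L^\infty(I)}$. The upwind flux corresponds to $\lambda=0$, with $\theta=1$ if $f$ is nondecreasing and $\theta=0$ if $f$ is nonincreasing. The model \eqref{eq:model} now reads
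\begin{equation}\label{eq:split}
u_t+DA(u)+D^*B(u)=0.
\end{equation}

\subsection{Weak solutions and entropy inequalities}

We write $\Pi_T:=\R\times(0,T)$. The initial data are always bounded and measurable, with values in $I$.

\begin{definition}
A {\em weak solution} of \eqref{eq:model} is a function $u\in L^\infty(\Pi_T)$, with values in $I$, such that
\[
\iint_{\Pi_T}\big(u\phi_t-A(u)D^*\phi-B(u)D\phi\big)\,dxdt+\int_\R u_0\,\phi(\cdot,0)\,dx=0
\]
for all $\phi\in C_c^\infty(\R\times[0,T))$. It satisfies the {\em entropy inequalities} if, for all $k\in I$,
\begin{equation}\label{eq:entropy}
|u-k|_t+D|A(u)-A(k)|+D^*|B(u)-B(k)|\le0\qquad\text{in }\mathcal D'(\Pi_T).
\end{equation}
\end{definition}

These are the notions of \cite{DHL,FR}, written for the flux \eqref{eq:flux}. Existence was addressed in \cite{DHL}. We recall the standard argument, since our assumptions on $f$ and $u_0$ are weaker.

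\begin{lemma}\label{lem:existence}
For every $u_0$ there exists a weak solution $u\in C([0,T];L^1_{loc}(\R))$ which satisfies \eqref{eq:entropy} and the maximum principle $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$.
\end{lemma}

\begin{proof}
Redefine $A$ and $B$ outside $[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$ by their endpoint values, and let $D_\varepsilon,D^*_\varepsilon$ be the operators associated with $\mu\mathbf 1_{h>\varepsilon}$. The truncated model is an ordinary differential equation in $L^\infty(\R)$ with Lipschitz right-hand side. By \eqref{eq:monotone}, any two of its solutions satisfy
\[
\partial_t(u-v)^++D_\varepsilon(A(u)-A(v))^++D_\varepsilon^*(B(u)-B(v))^+\le0.
\]
Since $|D_\varepsilon e^{-|x|}|+|D^*_\varepsilon e^{-|x|}|\le2e^\delta e^{-|x|}$, we obtain
\begin{equation}\label{eq:weighted}
\int_\R(u-v)^+(x,t)\,e^{-|x|}dx\le e^{Ct}\int_\R(u_0-v_0)^+e^{-|x|}dx,
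\end{equation}
with $C$ independent of $\varepsilon$. Comparison with constants gives the maximum principle, and comparison with translates gives equicontinuity in $x$ in $L^1_{loc}$. The equation gives equicontinuity in $t$ in the sense of distributions. Hence a subsequence converges in $C([0,T];L^1_{loc}(\R))$ as $\varepsilon\to0$, and its limit has the required properties.
\end{proof}

\subsection{The main statements}

\begin{theorem}\label{thm:main}{\bf (Uniqueness criterion for the nonlocal model)}
Assume \eqref{eq:kernel}--\eqref{eq:monotone}, and suppose that $f$ is not affine on $I$. Then the following properties are equivalent:

(a)\quad $\limsup_{r\to0}\Pe(r)<+\infty$.

(b)\quad For every $u_0$, the problem \eqref{eq:model} has exactly one weak solution.

(c)\quad Every weak solution satisfies the entropy inequalities \eqref{eq:entropy}.

(d)\quad Every weak solution satisfies the maximum principle.

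\noindent If (a) fails, then there is a constant $\bar u\in I$ such that \eqref{eq:model} with $u_0\equiv\bar u$ has infinitely many weak solutions satisfying $|u(x,t)-\bar u|\le t$.
\end{theorem}

For the second statement, let $\Lambda:=(-\partial_x^2)^{1/2}$, that is, $\Lambda\phi=\frac1\pi\,\mathrm{p.v.}\!\int_\R(\phi-\tau_h\phi)h^{-2}dh$. Since $\Lambda\phi$ is integrable for $\phi\in C_c^\infty(\R)$, bounded weak solutions are defined as above.

\begin{theorem}\label{thm:fractal}{\bf (Uniqueness for the critical fractal conservation law)}
Let $f:\R\to\R$ be locally Lipschitz continuous and let $u_0\in L^\infty(\R)$. Then the problem
\begin{equation}\label{eq:fractal}
u_t+f(u)_x+\Lambda u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
has at most one weak solution in $L^\infty(\Pi_T)$.
\end{theorem}

Every bounded weak solution of \eqref{eq:fractal} therefore coincides with the entropy solution of \cite{Alibaud}. Together with \cite{DGV,AA}, this shows that, for the Burgers flux, \eqref{eq:fractal-general} requires an entropy condition precisely when $\beta<1$.

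\section{An integrability estimate for the dual equation}\label{sec:estimate}

\subsection{Admissible kernels}

For a kernel $k$ on $\R$ we set
\[
\cK_k\phi:=\int_\R(\tau_{-h}\phi-\phi)\,k(h)\,dh.
\]
The adjoint of $\cK_k$ is the operator associated with the reflected kernel $k(-h)$. In this section all kernels are integrable, so that these operators are bounded on every $L^q(\R)$. The point is that our estimate will not depend on their norms.

\begin{definition}\label{def:admissible}
Let $K\ge1$. A pair $(m,e)$ of functions in $L^1(\R)$ is {\em $K$-admissible} if $|e|\le m$ and, for some $\varepsilon>0$:

(i)\quad $m=0$ on $(-\varepsilon,\varepsilon)$;

(ii)\quad $m(h')\le Km(h)$ whenever $|h|>\varepsilon$ and $1\le h'/h\le4$;

(iii)\quad for each choice of sign and all $r\ge\varepsilon$,
\[
\int_0^\infty\min(1,h/r)\,|e(\pm h)|\,dh\le K\Big(1+\int_r^\infty m(\pm h)\,dh\Big).
\]
\end{definition}

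This notion is invariant under reflection, and it allows $m$ to vanish on a half-line. Given a measurable function $a=a(x,t)$ and a bounded probability density $\psi$, we consider
\begin{equation}\label{eq:dual}
\rho_t=\cK_m\rho+\cK_e(a\rho),\qquad\rho(\cdot,0)=\psi,\qquad\text{where }|a|\le1-c,\quad 0<c<1.
\end{equation}
This linear differential equation has a unique solution on $[0,T]$, which is bounded and is Lipschitz continuous in time with values in $L^1(\R)$. The jump rates $m(h)+a(x,t)e(h)$ are nonnegative, so $\rho(\cdot,t)$ is a probability density for every $t$.

\begin{theorem}\label{thm:LlogL}{\bf ($L\log L$ estimate)}
If $(m,e)$ is $K$-admissible, then the solution of \eqref{eq:dual} satisfies
\[
\iint_{\Pi_T}\rho\log(1+\rho)\,dxdt\le C,
\]
where $C$ depends only on $K$, $c$, $T$, and $\|\psi\|_{L^\infty}$.
\end{theorem}

\subsection{The auxiliary flow}

For $s\ge0$, the operator $\exp(s\cK_m)$ is a convolution with a probability measure, and it commutes with $\cK_e$. We define the following functions of $(x,s,t)$:
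\[
W:=1+\exp(s\cK_m)\rho,\qquad P:=\exp(s\cK_m)(a\rho),\qquad b:=P/W,\qquad\zeta:=\sqrt W.
\]
They satisfy
\begin{equation}\label{eq:flow}
W_s=\cK_mW,\qquad P_s=\cK_mP,\qquad W_t=\cK_mW+\cK_eP.
\end{equation}
Moreover $W\ge1$ and $|P|\le(1-c)(W-1)$, so that
\begin{equation}\label{eq:bounds}
|b|\le1-c,\qquad\int_\R Wb^2\,dx\le\int_\R(W-1)\,dx=1.
\end{equation}
The functions $W-1$, $\log W$, $\zeta-1$, $P$, and $b$ belong to $L^1\cap L^\infty$ in the variable $x$, which justifies all the changes of variables below. At fixed $(s,t)$, we set
\[
N(h):=\|\tau_h\zeta-\zeta\|_{L^2},\qquad M(h):=\|\zeta\,(\tau_hb-b)\|_{L^2},\qquad\Gamma(h):=\int_\R(b-\tau_hb)\,\zeta\,\tau_h\zeta\,dx.
\]
The odd function $\Gamma$ accounts for the convection. Although it contains only one difference, it can be estimated as if it contained two. This is the content of the next lemma, which is proved in Section~\ref{sec:three}.

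\begin{lemma}\label{lem:three}
There is a constant $C_K\ge1$, depending only on $K$, such that, for all $0<\kappa\le1$,
\[
\int_\R|e|\,\big(MN+|\Gamma|\big)\,dh\le C_K\Big(\kappa\int_\R mN^2\,dh+\frac1\kappa\int_\R mM^2\,dh+\frac1\kappa\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LlogL}]
We use the two functionals
\[
H(s,t):=\int_\R(W\log W-W+1)\,dx,\qquad J(s,t):=\int_\R\frac{P^2}{W}\,dx.
\]
The first one is nonnegative and locally Lipschitz continuous. The second one will be differentiated only in $s$, and \eqref{eq:bounds} gives $0\le J\le1$. Within this proof, a prime denotes the shift $\tau_h$.

\smallskip
1)\quad {\em Derivatives in $s$.} Since $\log y\le y-1$, we can write
\begin{equation}\label{eq:gamma}
W(\log W'-\log W)=2\zeta(\zeta'-\zeta)-\gamma,\qquad\gamma=\gamma(x,h)\ge0.
\end{equation}
We have $\int2\zeta(\zeta'-\zeta)\,dx=-N(h)^2$, because $\int(W'-W)\,dx=0$. Hence \eqref{eq:flow} yields
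\begin{equation}\label{eq:Hs}
-H_s=\iint m\,\big(\gamma+(\zeta'-\zeta)^2\big)\,dxdh\ \ge\ \int mN^2\,dh.
\end{equation}
Similarly,
\begin{equation}\label{eq:Js}
\begin{aligned}
J_s&=\int\big(2b\,\cK_mP-b^2\,\cK_mW\big)\,dx\\
&=\iint m\,W\big(2b(b'-b)-(b'^2-b^2)\big)\,dxdh=-\int mM^2\,dh.
\end{aligned}
\end{equation}

\smallskip
2)\quad {\em Derivative in $t$.} By \eqref{eq:flow} and \eqref{eq:gamma}, for almost every $t$,
\[
H_t=\iint(m+be)\,\big(2\zeta(\zeta'-\zeta)-\gamma\big)\,dxdh.
\]
We insert the algebraic identity
\[
2b\zeta(\zeta'-\zeta)=-b'(\zeta'-\zeta)^2+(b-b')\zeta(\zeta'-\zeta)+(b-b')\zeta\zeta'+(P'-P),
\]
whose last term has zero integral in $x$. This gives
\[
H_t\le-\iint(m+be)\,\gamma\,dxdh-\iint(m+b'e)\,(\zeta'-\zeta)^2\,dxdh+\int|e|\,\big(MN+|\Gamma|\big)\,dh.
\]
Both $m+be$ and $m+b'e$ are at least $cm$, so the first two terms add up to at most $cH_s$. We apply Lemma~\ref{lem:three} with $\kappa=c/(2C_K)$ and use \eqref{eq:Hs} and \eqref{eq:Js}. The result is
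\begin{equation}\label{eq:key}
H_t\le\frac c2\,H_s-C_1J_s+C_1,\qquad C_1:=2C_K^2/c.
\end{equation}

\smallskip
3)\quad {\em Integration over all scales.} Set $S(t):=c(T-t)/2$ and $\Phi(t):=\int_0^{S(t)}H(s,t)\,ds$. When we differentiate $\Phi$ and use \eqref{eq:key}, the two terms containing $H(S(t),t)$ cancel. Since $0\le J\le1$, we find
\[
\frac{d\Phi}{dt}\le-\frac c2\,H(0,t)+C_1(1+T).
\]
Now $\Phi(T)=0$, and $\Phi(0)\le cTH(0,0)/2$ by \eqref{eq:Hs}. Therefore
\[
\int_0^TH(0,t)\,dt\le TH(0,0)+\frac{2C_1}{c}\,T(1+T).
\]
Finally, $H(0,t)\ge\int\rho\log(1+\rho)\,dx-1$, while $H(0,0)\le\int\psi^2dx\le\|\psi\|_{L^\infty}$.
\end{proof}

\subsection{The three-point estimate}\label{sec:three}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Set $G:=\kappa N^2+\kappa^{-1}M^2$. By \eqref{eq:bounds},
\[
N^2\le\int|\tau_hW-W|\,dx\le2,\qquad M^2\le2\int Wb^2\,dx+2\int b^2\,dx+2\int(W-1)\,dx\le6,
\]
so that $G\le8/\kappa$. Since $|e|MN\le mG/2$, it suffices to prove that
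\begin{equation}\label{eq:goal}
\int_\varepsilon^\infty|e|\,|\Gamma|\,dh\le C(K)\Big(\frac1\kappa+\int_\varepsilon^\infty mG\,dh\Big).
\end{equation}
The negative half-line is treated in the same way, with all increments below taken negative.

\smallskip
1)\quad {\em The function $\Gamma$ is almost additive.} Let $h,L>0$, and let the subscripts $1,2,3$ denote values at $x$, $x+h$, and $x+h+L$. We have the identity
\[
(b_1-b_2)\zeta_1\zeta_2+(b_2-b_3)\zeta_2\zeta_3-(b_1-b_3)\zeta_1\zeta_3
=(b_1-b_3)\zeta_1\,(\zeta_2-\zeta_3)+(b_2-b_3)\zeta_2\,(\zeta_3-\zeta_1).
\]
Integrating it in $x$, we see that $E(h,L):=\Gamma(h)+\Gamma(L)-\Gamma(h+L)$ satisfies
\[
|E(h,L)|\le M(h+L)N(L)+M(L)N(h+L)\le\tfrac12\big(G(L)+G(h+L)\big).
\]
Since $2\Gamma(h)-\Gamma(2h)=E(h,L)+E(h,L+h)-E(2h,L)$, it follows that
\[
|2\Gamma(h)-\Gamma(2h)|\le G(L)+G(L+h)+G(L+2h)\qquad\text{for every }L>0.
\]
Given $\ell\ge4h$, we average this over $L\in(\ell/4,\ell/2)$ and then take the infimum in $\ell$. We obtain
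\[
|2\Gamma(h)-\Gamma(2h)|\le12\,G_*(4h),\qquad G_*(r):=\inf_{\ell\ge r}\frac1\ell\int_{\ell/4}^\ell G(h')\,dh'.
\]
The function $\Gamma$ is bounded, and so we may telescope:
\begin{equation}\label{eq:telescope}
|\Gamma(h)|=\Big|\sum_{j\ge0}2^{-j-1}\big(2\Gamma(2^jh)-\Gamma(2^{j+1}h)\big)\Big|\le6\sum_{j\ge0}2^{-j}G_*(2^{j+2}h).
\end{equation}

\smallskip
2)\quad {\em Integration against the kernel.} The function $G_*$ is nondecreasing and takes values in $[0,8/\kappa]$. For $0<y<8/\kappa$, the set $\{\ell\ge4\varepsilon:G_*(\ell)>y\}$ is therefore a half-line with endpoint $r(y)\in[4\varepsilon,+\infty]$, the value $+\infty$ corresponding to the empty set. Note also that
\[
\sum_{j\ge0}2^{-j}\,\mathbf 1_{2^{j+2}h\ge r}\le8\min(1,h/r).
\]
By \eqref{eq:telescope}, the layer-cake formula, and Definition~\ref{def:admissible}(iii),
\[
\begin{aligned}
\int_\varepsilon^\infty|e|\,|\Gamma|\,dh&\le48\int_0^{8/\kappa}\int_0^\infty\min\big(1,h/r(y)\big)\,|e(h)|\,dh\,dy\\
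&\le48K\int_0^{8/\kappa}\Big(1+\int_{r(y)}^\infty m\,d\ell\Big)dy=48K\Big(\frac8\kappa+\int_{4\varepsilon}^\infty mG_*\,d\ell\Big).
\end{aligned}
\]
Finally, the definition of $G_*$ and Definition~\ref{def:admissible}(ii) give
\[
\int_{4\varepsilon}^\infty mG_*\,d\ell\le\int_\varepsilon^\infty G(h)\int_h^{4h}m(\ell)\,\frac{d\ell}{\ell}\,dh\le K\log4\int_\varepsilon^\infty mG\,dh.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{The uniqueness theory}\label{sec:unique}

\subsection{A linear uniqueness result}

Let $C_b^\infty$ be the space of smooth functions on $\R$ which are bounded together with all their derivatives. We consider two operators $\cM,\cE$ on $C_b^\infty$. Each of them is either a multiple of $\partial_x$ or $\Lambda$, or an operator $\cK_k$ with $\int|h||k|\,dh<+\infty$. They commute with convolutions by finite measures, and
\begin{equation}\label{eq:far}
\|\cM\chi(\cdot/R)\|_{L^\infty}+\|\cE\chi(\cdot/R)\|_{L^\infty}\le C_\chi/R\qquad\text{for }\chi\in C_c^\infty(\R).
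\end{equation}
We assume the following:

\smallskip
(H1)\quad $\cM$ generates a convolution semigroup $(p_t)_{t\ge0}$ of probability measures.

(H2)\quad There are $K$-admissible pairs $(m_\varepsilon,e_\varepsilon)$, with $K$ independent of $\varepsilon$, such that the operators $\cM_\varepsilon:=\cK_{m_\varepsilon}$ and $\cE_\varepsilon:=\cK_{e_\varepsilon}$ satisfy
\[
\|(\cM_\varepsilon-\cM)\phi\|_{L^\infty}+\|(\cE_\varepsilon-\cE)\phi\|_{L^\infty}\le o(1)\,\|\phi\|_{W^{2,\infty}}\qquad\text{as }\varepsilon\to0.
\]

\begin{proposition}\label{prop:linear}
Assume (H1) and (H2), and let $a$ be measurable on $\Pi_T$ with $|a|\le1$. If $w\in L^\infty(\Pi_T)$ is a weak solution of
\begin{equation}\label{eq:linear}
w_t=\cM w+\cE(aw),\qquad w(\cdot,0)=0,
\end{equation}
then $w=0$.
\end{proposition}

\begin{proof}
1)\quad {\em A nonlocal primitive.} Define the bounded function
\[
V(\cdot,t):=\int_0^tp_{t-t'}*(aw)(\cdot,t')\,dt',
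\]
and let a superscript $\eta$ denote the convolution in $x$ with a standard mollifier of width $\eta$. The functions $V^\eta$ and $w^\eta$ are Lipschitz continuous in $t$ with values in $C_b^\infty$, and they vanish at $t=0$. We have $w^\eta_t=\cM w^\eta+\cE(aw)^\eta$, so Duhamel's formula gives
\[
w^\eta=\cE V^\eta,\qquad V^\eta_t=\cM V^\eta+(aw)^\eta.
\]
Fix $0<c<1$ and set $Z^\eta:=(aw)^\eta-aw^\eta$. By (H2),
\begin{equation}\label{eq:nondiv}
V^\eta_t-\cM_\varepsilon V^\eta-(1-c)\,a\,\cE_\varepsilon V^\eta=Z^\eta+c\,a\,w^\eta+o(1),
\end{equation}
where $o(1)$ tends to zero uniformly on $\Pi_T$ as $\varepsilon\to0$, for fixed $\eta$. All we shall use about $Z^\eta$ is that $|Z^\eta|\le2\|w\|_{L^\infty}$ and that $Z^\eta\to0$ in $L^1$ on bounded subsets of $\Pi_T$.

\smallskip
2)\quad {\em The dual solutions.} Fix $t_0\in(0,T)$ and a bounded, compactly supported probability density $\psi$. Let $\rho_\varepsilon$ solve
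\[
-\partial_t\rho_\varepsilon=\cM_\varepsilon^*\rho_\varepsilon+\cE_\varepsilon^*\big((1-c)a\rho_\varepsilon\big)\quad\text{in }\Pi_{t_0},\qquad\rho_\varepsilon(\cdot,t_0)=\psi.
\]
After reversing time, this is \eqref{eq:dual} with the reflected kernels. By Theorem~\ref{thm:LlogL},
\begin{equation}\label{eq:UI}
\iint_{\{\rho_\varepsilon>n\}}\rho_\varepsilon\,dxdt\le\frac{C}{\log(1+n)},\qquad n\ge1,
\end{equation}
with $C$ independent of $\varepsilon$. Moreover, if $\phi$ is bounded and Lipschitz continuous, then
\begin{equation}\label{eq:duality}
\frac d{dt}\int_\R\phi\,\rho_\varepsilon\,dx=\int_\R\big(\phi_t-\cM_\varepsilon\phi-(1-c)\,a\,\cE_\varepsilon\phi\big)\rho_\varepsilon\,dx.
\end{equation}
Take $\phi=1-\chi(x/R)$, where the smooth cut-off $0\le\chi\le1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. If $\operatorname{supp}\psi\subset[-R,R]$, then \eqref{eq:far} and (H2) give
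\begin{equation}\label{eq:tight}
\limsup_{\varepsilon\to0}\iint_{\{|x|>2R\}}\rho_\varepsilon\,dxdt\le\frac CR.
\end{equation}

\smallskip
3)\quad {\em Conclusion.} We take $\phi=V^\eta$ in \eqref{eq:duality}, integrate over $(0,t_0)$, and let $\varepsilon\to0$. From \eqref{eq:nondiv}, \eqref{eq:UI}, and \eqref{eq:tight} we obtain
\[
\Big|\int_\R V^\eta(\cdot,t_0)\,\psi\,dx\Big|\le n\iint_{\{|x|\le2R\}}|Z^\eta|\,dxdt+\|w\|_{L^\infty}\Big(\frac{2C}{\log(1+n)}+\frac{2C}R+cT\Big).
\]
Now let $\eta\to0$, then $n,R\to+\infty$, and finally $c\to0$. Since $\psi$ and $t_0$ are arbitrary, $V=0$. Hence $w^\eta=\cE V^\eta=0$ for every $\eta$.
\end{proof}

\subsection{Uniqueness for the pair-interaction model}

\begin{proof}[Proof that (a) implies (b), (c), and (d) in Theorem~\ref{thm:main}]
Let $u,v$ be weak solutions with the same data, and set $w:=u-v$. Choose a nondegenerate compact subinterval of $I$ containing their values. Let $[\sigma_0-\sigma_1,\sigma_0+\sigma_1]$ be the smallest closed interval containing the difference quotients of $f$ on this subinterval. Then
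\[
f(u)-f(v)=(\sigma_0+\sigma_1a)\,w
\]
for a measurable function $a$ with $|a|\le1$. By \eqref{eq:split}, $w$ solves \eqref{eq:linear} with $\cM=\cK_m$ and $\cE=\cK_e$, where, for $h>0$,
\[
\begin{aligned}
m(h)&=(\theta\sigma_0+\lambda)\,\mu(h),&\qquad e(h)&=\theta\sigma_1\,\mu(h),\\
m(-h)&=\big((\theta-1)\sigma_0+\lambda\big)\,\mu(h),& e(-h)&=(\theta-1)\sigma_1\,\mu(h).
\end{aligned}
\]
The monotonicity condition \eqref{eq:monotone} implies that $\theta\sigma+\lambda\ge0$ and $(\theta-1)\sigma+\lambda\ge0$ for $\sigma=\sigma_0\pm\sigma_1$. This says exactly that $|e|\le m$. In particular $m(h)\,dh$ is a L\'evy measure, and (H1) holds.

To check (H2), let $m_\varepsilon,e_\varepsilon$ be the restrictions of $m,e$ to $|h|>\varepsilon$. The resulting error in the operators is at most $C\|\phi_x\|_{L^\infty}\int_0^\varepsilon\omega\,dh$. Condition (i) of Definition~\ref{def:admissible} is clear, and (ii) follows from \eqref{eq:kernel} with the constant $4^p$. By (a), $\Pe$ is bounded on some interval $(0,r_0]$, and
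\[
\int_0^\infty\min(1,h/r)\,\mu\,dh=\big(1+\Pe(r)\big)\int_r^\infty\mu\,dh,\qquad r\le r_0.
\]
For $r>r_0$, the left-hand side is at most $1/r_0$. Since $|e|\le m$, and $m$ is a constant multiple of $\mu(|h|)$ on each half-line, (iii) follows with a constant independent of $\varepsilon$.

Proposition~\ref{prop:linear} now gives $u=v$. Every weak solution thus coincides with the one given by Lemma~\ref{lem:existence}, which proves (b), (c), and (d).
\end{proof}

\subsection{Uniqueness at the critical fractal exponent}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
Let $u,v$ be bounded weak solutions, and let $\sigma>0$ be a Lipschitz constant of $f$ on an interval containing their values. Then $w=u-v$ solves \eqref{eq:linear} with $\cM=-\Lambda$, $\cE=-\sigma\partial_x$, and $|a|\le1$. Assumption (H1) holds with the Poisson kernels. We approximate the derivative by short jumps, setting
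\[
e_\varepsilon(h):=\frac{2\sigma}{3\varepsilon^2}\,\mathbf 1_{\varepsilon<h<2\varepsilon},\qquad m_\varepsilon(h):=\frac{\mathbf 1_{|h|>\varepsilon}}{\pi h^2}+e_\varepsilon(h)+e_\varepsilon(-h).
\]
Since $\int h\,e_\varepsilon\,dh=\sigma$ and $m_\varepsilon$ is even, Taylor's formula shows that the error in (H2) is $O(\varepsilon)\|\phi_{xx}\|_{L^\infty}$. We have $|e_\varepsilon|\le m_\varepsilon$, and $m_\varepsilon$ is nonincreasing in $|h|$ for $|h|>\varepsilon$. Finally, for $r\ge\varepsilon$,
\[
\int_0^\infty\min(1,h/r)\,e_\varepsilon\,dh\le\frac\sigma r\le\pi\sigma\int_r^\infty m_\varepsilon\,dh.
\]
Thus the pair is $K$-admissible with $K=\max(1,\pi\sigma)$, and Proposition~\ref{prop:linear} applies.
\end{proof}

\section{Non-uniqueness for unbounded P\'eclet number}\label{sec:nonunique}

\subsection{Localized waves}

We now assume that (a) fails. Setting $\mathcal A:=\lambda(D+D^*)$ and $\mathcal B:=\theta D+(\theta-1)D^*$, we regard \eqref{eq:split} as the linear equation
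\begin{equation}\label{eq:relaxed}
u_t+\mathcal Au+\mathcal BF=0
\end{equation}
for the pair $z=(u,F)$, together with the constraint $F=f(u)$. For every $\phi\in C_c^\infty(\Pi_T)$, the pair
\[
\mathcal P\phi:=\big(\mathcal B\phi,\,-\phi_t-\mathcal A\phi\big)
\]
is a smooth, compactly supported solution of \eqref{eq:relaxed}.

\begin{lemma}\label{lem:waves}
There are sequences $k_n,S_n\to+\infty$ with the following property. For all $\sigma\in\R$ and $\chi\in C_c^\infty(\Pi_T)$, the functions $\phi_n:=S_n^{-1}\chi\sin(k_nx-\sigma S_nt)$ satisfy
\[
\mathcal P\phi_n=\chi\cos(k_nx-\sigma S_nt)\,(1,\sigma)+o(1),
\]
where the remainder tends to zero uniformly and is supported in a fixed compact subset of $\Pi_T$.
\end{lemma}

\begin{proof}
Choose $r_n\downarrow0$ such that $1\le\Pe_n:=\Pe(r_n)\to+\infty$. Set
\[
\nu_n:=\int_{r_n}^\delta\mu\,dh\ge\nu_1>0,\qquad k_n:=\frac{1}{r_n\sqrt{\Pe_n}}.
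\]
The symbols of $D$ and $D^*$ at the frequency $k_n$ are $R_n\pm iS_n$, where
\[
R_n:=\int_0^\delta(1-\cos k_nh)\,\mu\,dh,\qquad S_n:=\int_0^\delta\sin(k_nh)\,\mu\,dh.
\]
We split these integrals at $r_n$ and use $k_nr_n\le1$ and $\int_0^{r_n}\omega\,dh=r_n\Pe_n\nu_n$. This gives
\[
0\le R_n\le\tfrac12k_n^2r_n^2\Pe_n\nu_n+2\nu_n=\tfrac52\nu_n,\qquad S_n\ge\big(\tfrac12\sqrt{\Pe_n}-1\big)\nu_n.
\]
Hence $k_n\ge S_n\to+\infty$ and $R_n/S_n\to0$. The symbols of $\mathcal A$ and $\mathcal B$ are $2\lambda R_n$ and $(2\theta-1)R_n+iS_n$. To conclude, we note that
\[
\big|D(\chi e^{ikx})-\chi De^{ikx}\big|\le\|\chi_x\|_{L^\infty}\int_0^\delta h\mu\,dh=\|\chi_x\|_{L^\infty}
\]
for every $k$, and that the same bound holds for $D^*$.
\end{proof}

\subsection{Construction of non-entropic solutions}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
1)\quad {\em Subsolutions.} Since $f$ is not affine, there is an interior point $\bar u$ of $I$ such that $f$ is not affine on any neighborhood of $\bar u$. Choose $0<\vartheta\le1$ with $[\bar u-\vartheta T,\bar u+\vartheta T]\subset I$, and set
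\[
\Sigma_t:=\big\{(u,f(u)):|u-\bar u|\le\vartheta t\big\},\qquad0<t<T.
\]
The convex hull of $\Sigma_t$ depends continuously on $t$, and its interior $U_t$ is nonempty. Hence $\mathcal U:=\{(t,z):z\in U_t\}$ is open. Let $\bar z(t)=(\bar u,\bar F(t))$ be the midpoint of the vertical section of $U_t$ above $\bar u$. This function is continuous and, being independent of $x$, it solves \eqref{eq:relaxed}.

Let $X_0$ be the set of all functions $z=\bar z+\mathcal P\phi$, with $\phi\in C_c^\infty(\Pi_T)$, such that $z(x,t)\in U_t$ everywhere. Let $X$ be its weak-$*$ closure in $L^\infty(\Pi_T;\R^2)$. The set $X$ is convex, compact, and metrizable. It has more than one element, because every sufficiently small multiple of a given $\phi$ is allowed. Each $(u,F)\in X$ is a weak solution of \eqref{eq:relaxed} with initial value $\bar u$, and satisfies $|u-\bar u|\le t$.

\smallskip
2)\quad {\em Perturbations.} Let $Q=(-l,l)\times(0,T)$ with $l\in\mathbb N$. We claim that every $z\in X_0$ is the weak-$*$ limit of a sequence $z_n\in X_0$ such that
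\begin{equation}\label{eq:perturbation}
\liminf_{n\to\infty}\iint_Q|z_n-z|^2\,dxdt\ge c_0\iint_Q\dist(z,\Sigma_t)^2\,dxdt,
\end{equation}
where $c_0>0$ is an absolute constant.

Consider a point at which $d:=\dist(z,\Sigma_t)>0$. Write the value of $z$ there as a convex combination $\sum_{i=1}^3\alpha_iy_i$ of points of $\Sigma_t$, with $\alpha_1$ the largest coefficient. For some $i\in\{2,3\}$ we have $\alpha_i|y_i-y_1|\ge d/2$, and both points $z\pm\alpha_i(y_i-y_1)$ belong to the convex hull of $\Sigma_t$. The vector $\xi:=\alpha_i(y_i-y_1)/2$ therefore satisfies $|\xi|\ge d/4$ and $[z-\xi,z+\xi]\subset U_t$. Since $\Sigma_t$ is a graph, $\xi=\xi_1(1,\sigma)$ for some $\xi_1,\sigma\in\R$. By continuity, the same vector $\xi$ has these properties throughout a small ball, with $d/5$ in place of $d/4$.

By Vitali's covering theorem, we can choose finitely many disjoint closed balls of this type in $Q$ which carry at least half of $\iint_Qd^2$. In each ball, take a cut-off $0\le\chi\le1$ with $\iint\chi^2d^2$ at least half of the integral of $d^2$ over the ball. Then add to $z$ the corresponding waves $\xi_1\mathcal P\phi_n$ of Lemma~\ref{lem:waves}, and call the result $z_n$.

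The perturbation is supported in a fixed compact subset of $\Pi_T$. Over this set, its leading part keeps $(t,z_n)$ in a fixed compact subset of $\mathcal U$. Hence $z_n\in X_0$ for large $n$. As $k_n\to+\infty$, the cosines tend weakly to $0$ and their squares tend weakly to $1/2$. This proves the claim.

\smallskip
3)\quad {\em Baire's theorem.} For each $l$, the restriction map $X\to L^2(Q)$ is a pointwise limit of continuous maps, obtained by mollification. The points at which all these restriction maps are continuous therefore form a dense subset of $X$.

Let $z$ be such a point, and let $z^j\in X_0$ converge to $z$ weakly-$*$, hence strongly in $L^2(Q)$. By Step 2 and a diagonal choice, there are $\tilde z^j\in X_0$ which also converge weakly-$*$ to $z$ and satisfy
\[
\iint_Q|\tilde z^j-z^j|^2\,dxdt\ge\frac{c_0}2\iint_Q\dist(z^j,\Sigma_t)^2\,dxdt.
\]
The left-hand side tends to zero, by continuity at $z$. Thus $z\in\Sigma_t$ almost everywhere, that is, $F=f(u)$, and $u$ is a weak solution of \eqref{eq:model}. A dense subset of $X$ is infinite, so there are infinitely many such solutions. In particular, (b) and (d) fail.

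Finally, suppose that one of these solutions satisfies \eqref{eq:entropy} with $k=\bar u$. We test this inequality with $e^{-|x|}$, as in \eqref{eq:weighted}, and use $|u-\bar u|\le t$ near $t=0$. Gronwall's lemma then gives $u\equiv\bar u$. All the other solutions therefore violate the entropy inequalities, and (c) fails as well.
\end{proof}

\end{document}
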